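\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[The BGK model: recovery from one local measurement]{The BGK model with a general collision frequency: Global solutions and recovery from one local measurement}
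\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Key words}: BGK model, inverse problems, single measurement, partial data, stability}

\begin{document}

\begin{abstract}
We consider the BGK equation with prescribed in-flow on a bounded domain. Lai and Zhou proved that the full albedo operator determines a collision frequency $\gamma(x)\rho^\alpha T^\beta$, provided that the product of $\|\gamma\|_{L^\infty}$ and the observation time is small.

We show that no smallness is needed and that one measurement suffices. The input can be arbitrarily close to equilibrium. If the domain is convex, the input and the observation can be confined to any two open subsets of the boundary. For a general collision frequency, depending on time, position, density, bulk velocity and temperature, we identify exactly the set of states on which this measurement determines it. For the local albedo operator we prove a H\"older stability estimate with the optimal exponent $1/2$.

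We also construct global, exponentially stable solutions near every Maxwellian. It follows that one measurement of infinite duration determines a time-independent collision frequency at all states. This is impossible in finite time, even from all nonnegative in-flow data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the model of Bhatnagar, Gross and Krook \cite{BGK}, the distribution $F(t,x,v)$ of a rarefied gas relaxes to a local Maxwellian at a rate $q$, the collision frequency:
\begin{equation}\label{eq:BGK}
\p_tF+v\cdot\nabla_xF=q\,(M_m-F).
\end{equation}
Here $m=m(t,x)$ is the macroscopic state. With $\varphi(v)=(1,v,|v|^2)$, it is related to the density $\rho$, the bulk velocity $U$ and the temperature $T$ by
\[
m=\int_{\R^3}\varphi F\,dv=(\rho,\ \rho U,\ \rho|U|^2+3\rho T),\qquad
M_m(v)=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-U|^2}{2T}\Big).
\]
The states with $\rho,T>0$ form an open convex cone $\cU\subset\R^5$. We write $\e=(1,0,3)$, so that $\mu=M_\e$ is the normalized Maxwellian.

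For constant $q$, global existence and uniqueness go back to \cite{P,PP}. For $q=\rho^\alpha T^\beta$, global solutions near $\mu$ were constructed on the torus in \cite{Y} and under diffuse reflection in \cite{CKP}. Large renormalized solutions in a slab with $q=\rho$ were obtained in \cite{ChS}. Our starting point is the work of Lai and Zhou \cite{LZ}. For $q=\gamma(x)\rho^\alpha T^\beta$, they solved the in-flow problem on finite time intervals and studied the recovery of $q$ from the boundary.

\subsection{Problem setup: a general collision frequency}
Let $\Omega\subset\R^3$ be a bounded domain with $C^1$ boundary and outer unit normal $\nu$. Let $S_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm\nu(x)\cdot v>0\}$. For $0<t^*\le\infty$, we denote the points of $\cQ=(0,t^*)\times\Omega$ by $z=(t,x)$. We study
\begin{equation}\label{eq:IBVP}
\left\{\begin{array}{ll}
\p_tF+v\cdot\nabla_xF=q(t,x,m)(M_m-F)&\text{in }\cQ\times\R^3,\\
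F=F_{in}&\text{at }t=0,\\
F=F_-&\text{on }(0,t^*)\times S_-.
\end{array}\right.
\end{equation}

\begin{definition}
Let $\Lambda:\cU\to[1,\infty)$ be continuous. A function $q$ on $(0,\infty)\times\Omega\times\cU$ is \emph{$\Lambda$-bounded} if it is measurable in $z$, locally Lipschitz in $m$, and
\[
\Lambda(m)^{-1}\le q(z,m)\le\Lambda(m),\qquad|\nabla_mq(z,m)|\le\Lambda(m).
\]
It is \emph{admissible} if it is $\Lambda$-bounded for some $\Lambda$ and $q(z,m)=\gamma(x)\kappa(z,m)$, where $\gamma>0$, $\gamma$ and $1/\gamma$ are bounded and measurable, and $\kappa$ is continuous.
\end{definition}

All the frequencies in \cite{LZ} are admissible.

A \emph{solution} of \eqref{eq:IBVP} is a measurable $F$ that, along almost every characteristic, is absolutely continuous, satisfies the equation and attains the data. On bounded time intervals we also require that $m$ stay in a compact subset of $\cU$ and that $|F|\le\Phi(v)$ for some $\Phi$ with $\jv^2\Phi\in L^1$. Here $\jv=(1+|v|^2)^{1/2}$. Solutions are unique by Lemma~\ref{lem:L1}.

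The question we address is the following.
\begin{center}
\textbf{(IP)}\quad\textit{How much of the function $q$ is determined by boundary measurements,\\ and how few measurements are needed?}
\end{center}

\subsection{Forward problem: global solutions near every Maxwellian}
Let $m_*\in\cU$ have temperature $T_*$, and put $M_*=M_{m_*}$. Let $\omega(v)>0$ be continuous and satisfy
\begin{equation}\label{eq:weight}
\jv^2\omega^{-1}\in L^1(\R^3),\qquad \omega\, e^{-\theta|v|^2}\in L^\infty(\R^3)\quad\text{for some }\theta<\frac1{2T_*}.
\end{equation}
We write $\|f\|_\omega=\|\omega f\|_{L^\infty_{x,v}}$.

\begin{theorem}\label{thm:forward}
Let $q$ be $\Lambda$-bounded and $t^*=\infty$. There are $\varepsilon_0,c,C>0$, depending only on $\Omega,\Lambda,m_*,\omega$, such that if
\[
\|F_{in}-M_*\|_\omega+\sup_{t>0}\|F_-(t)-M_*\|_\omega\le\varepsilon_0,
\]
then \eqref{eq:IBVP} has a unique solution. For all $t\ge0$ it satisfies
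\begin{equation}\label{eq:decay}
\|F(t)-M_*\|_\omega\le C\Big(e^{-ct}\|F_{in}-M_*\|_\omega+\sup_{s\le t}e^{-c(t-s)}\|F_-(s)-M_*\|_\omega\Big).
\end{equation}
It is nonnegative if the data are. For $\omega=\jv^6$, the constants are uniform for $m_*$ in compact subsets of $\cU$.
\end{theorem}

The norm of \cite[Theorem 1.1]{LZ} is the case $M_*=\mu$, $\omega=(1+c_1|v|^2)^{c_2}\mu^{-1/2}$. Thus Theorem~\ref{thm:forward} supplies the global result that was left open there. Its proof combines the $L^2$--$L^\infty$ method of Guo \cite{G} with a weight of the type introduced by Deng and Duan \cite{DD}.

\subsection{Inverse problems - one measurement on two boundary patches}
We call an open set $\Gamma\subset\p\Omega$ \emph{visible} if from each $x\in\Omega$ some ray first meets $\p\Omega$ at a point of $\Gamma$, and does so transversally. If $\Omega$ is convex, every nonempty open subset of $\p\Omega$ is visible. The whole boundary is visible for every $\Omega$.

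Throughout, we fix two visible sets $\Gamma_-$ and $\Gamma_+$, which may be equal or disjoint. We put
\[
\Sigma_\pm=\{(t,x,v)\in(0,t^*)\times S_\pm:\ x\in\Gamma_\pm\}.
\]
Let $\cH$ be the closed unit ball of $L^\infty(\Sigma_-)$, whose elements we extend by zero. It is a complete metric space with the distance
\[
d(h,h')=\int_{\Sigma_-}|h-h'|\,e^{-t}\mu(v)\,|\nu\cdot v|\,dt\,dS_x\,dv .
\]
We use the nonnegative data
\begin{equation}\label{eq:input}
F_{in}=\mu,\qquad F_-=M_{b(t)}(v)\big(1+\varepsilon(t)h(t,x,v)\big),\qquad h\in\cH,
\end{equation}
where $b:[0,\infty)\to\cU$ and $\varepsilon:[0,\infty)\to(0,\frac12]$ are continuous and $b(0)=\e$. The main case is that of \emph{small inputs},
\begin{equation}\label{eq:small}
F_{in}=\mu,\qquad F_-=\mu\,(1+\varepsilon h),\qquad h\in\cH.
\end{equation}
Here $\varepsilon\in(0,\frac12]$ is any fixed constant with $\varepsilon\|\mu\|_\omega\le\varepsilon_0$, where $\omega=\jv^6$ and $\varepsilon_0$ is given by Theorem~\ref{thm:forward} for a common bound $\Lambda$ of the frequencies under discussion. Small inputs differ from $\mu$ only over $\Gamma_-$. They define the local albedo operator $\cA_q:h\mapsto F|_{\Sigma_+}$.

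For a solution with the data \eqref{eq:input}, Duhamel's formula gives
\begin{equation}\label{eq:structure}
m(z)=n(z)+\int_{V_-(z)}\varphi(v)W(z,v)h^\flat(z,v)\,dv\qquad\text{for a.e. }z\in\cQ.
\end{equation}
Here $V_-(z)$ is the set of velocities with which $z$ is reached directly from $\Sigma_-$, and $h^\flat(z,v)$ is the value of $h$ at the point of entry. The continuous function $n$ and the positive weight $W$ depend on the solution and are given in \eqref{eq:nW}. We define
\[
\cR(z)=\Big\{n(z)+\int_{V_-(z)}\varphi(v)W(z,v)g(v)\,dv:\ \|g\|_{L^\infty}\le1\Big\}.
\]
For every $z\in\cQ$, this is a convex subset of $\cU$ with \emph{nonempty interior} (Lemma~\ref{lem:structure}). Our main result is the following.

\begin{theorem}[One measurement]\label{thm:main}
There is a dense $G_\delta$ set $\cG\subset\cH$, depending only on $\Omega$, $\Gamma_\pm$ and $t^*$, with the following property. Let $q$ and $\tilde q$ be admissible. Let $F$ and $\tilde F$ be corresponding solutions with the same data \eqref{eq:input}, where $h\in\cG$, and let $\cR$ be associated with $F$. Then
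\[
F=\tilde F\ \text{ a.e. on }\Sigma_+
\quad\Longleftrightarrow\quad
q(z,\cdot)=\tilde q(z,\cdot)\ \text{ on }\cR(z)\ \text{ for a.e. }z\in\cQ .
\]
In this case $F=\tilde F$ a.e. in $\cQ\times\R^3$.
\end{theorem}

\begin{corollary}[Recover $\gamma,\alpha,\beta$]\label{cor:power}
Let $q=\gamma(x)\rho^\alpha T^\beta$ and $\tilde q=\tilde\gamma(x)\rho^{\tilde\alpha}T^{\tilde\beta}$, where $\gamma,\tilde\gamma\in L^\infty(\Omega)$ have positive lower bounds. The exponents may be real constants or bounded continuous functions of $(t,x)$. If $\cA_qh=\cA_{\tilde q}h$ for one $h\in\cG$, then
\[
\gamma=\tilde\gamma\ \text{ a.e. in }\Omega,\qquad\alpha=\tilde\alpha,\quad\beta=\tilde\beta\ \text{ in }\cQ .
\]
More generally, $\cA_qh$ determines $q$ a.e. on $\cQ\times\cU$ among $\Lambda$-bounded admissible frequencies that are real analytic in $m$.
\end{corollary}

\begin{corollary}[Recover $q$ near equilibrium]\label{cor:local}
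For every $\Lambda$ and every compact $\mathcal K\subset\cQ$ there are $r,\eta>0$ with the following property. If $q,\tilde q$ are admissible and $\Lambda$-bounded, and $\cA_qh=\cA_{\tilde q}h$ for one $h\in\cG$ with $d(h,0)<\eta$, then $q(z,m)=\tilde q(z,m)$ for a.e. $z\in\mathcal K$ and all $|m-\e|\le r$.
\end{corollary}

\begin{remark}
The inputs in $\cG$ are rough, and we obtain them from Baire's theorem. For general $q$ some roughness is necessary. Indeed, if $h\in C_c(\Sigma_-)$, then $m$ is continuous, and $q$ can be altered off the graph of $m$ without changing the solution. If the operator $\cA_q$ is given, however, regular inputs suffice: by Lemma~\ref{lem:L1}, it is determined by its values on any dense subset of $\cH$.
\end{remark}

The next result uses the whole local albedo operator. Put
\[
\Delta(q,\tilde q)=\sup_{h\in\cH\setminus\{0\}}\frac{\|\cA_qh-\cA_{\tilde q}h\|_{L^\infty(\Sigma_+)}}{\|h\|_{L^\infty(\Sigma_-)}}.
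\]

\begin{theorem}[Optimal stability]\label{thm:stability}
Let $t^*<\infty$ and let $K\subset\Omega$ be compact and nonempty. Consider the class of time-independent $\Lambda$-bounded frequencies with $|q(x,m)-q(x',m)|\le\Lambda(m)|x-x'|$. There are $r,C>0$ such that, for all $q,\tilde q$ in this class,
\begin{equation}\label{eq:stability}
\sup_{x\in K,\ |m-\e|\le r}|q(x,m)-\tilde q(x,m)|\le C\,\Delta(q,\tilde q)^{1/2}.
\end{equation}
In particular, power laws in this class with constant exponents satisfy
\[
\|\gamma-\tilde\gamma\|_{L^\infty(K)}+|\alpha-\tilde\alpha|+|\beta-\tilde\beta|\le C\,\Delta(q,\tilde q)^{1/2}.
\]
If $\Lambda\ge2$, the exponent $1/2$ cannot be increased, even when $\Gamma_\pm=\p\Omega$.
\end{theorem}

It remains to ask whether a non-analytic $q$ can be determined on all of $\cU$. The answer depends on the duration of the experiment.

\begin{theorem}[Recover $q$ at all states]\label{thm:all}\
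\begin{enumerate}
\item[(a)] Let $t^*=\infty$. For every $\Lambda$ there are functions $b(t)$ and $\varepsilon(t)$ such that the problem with the data \eqref{eq:input} has a solution for every $h\in\cH$ and every $\Lambda$-bounded $q$, and such that the following holds. If $h\in\cG$, and two time-independent admissible $\Lambda$-bounded frequencies $q,\tilde q$ give the same out-flow on $\Sigma_+$, then $q(x,\cdot)=\tilde q(x,\cdot)$ on $\cU$ for a.e. $x\in\Omega$.
\item[(b)] Let $t^*<\infty$. There are two different admissible frequencies, depending only on $\rho$, which have the same solutions for $F_{in}=\mu$ and every $F_-\ge0$.
\end{enumerate}
\end{theorem}

Several ideas from earlier work enter these results. In linear transport, coefficients are recovered from the ballistic and single scattering parts of the albedo operator \cite{CS}. Single scattering is also the basis of broken-ray tomography \cite{FMS}, and radiative transport with data on one boundary patch was treated in \cite{Ch}. A single rough source encodes many experiments for the wave equation in \cite{HLO}, and discontinuous in-flow is used to recover an attenuation in \cite{CK}. For semilinear elliptic equations, a general nonlinearity is determined on the set of values reached by solutions; see \cite{IS,JNS}. The slow passage through steady states in Theorem~\ref{thm:all}(a) is the quasi-static deformation of control theory \cite{CT}. Inverse problems for the Boltzmann equation were studied by linearization in \cite{LUY,LO}.

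\subsection{Comparison with the linearization approach}
To our knowledge, the only earlier uniqueness results for (IP) are \cite[Theorems 1.2 and 1.3]{LZ}. They concern power laws in convex domains and use all small inputs and the whole boundary. There $\gamma$ is found from the first linearization at $\mu$. The constants $\alpha,\beta$ are found from the second linearization, under the assumption that $t^*\|\gamma\|_{L^\infty}$ is sufficiently small. The inputs \eqref{eq:small} belong to the class used in \cite{LZ} when $\varepsilon$ is small. Hence Corollary~\ref{cor:power} contains both theorems and removes that assumption.

We do not linearize. The characteristics that meet a given segment in space-time form a null set, yet they include all characteristics through each point of the segment. By changing $h$ on a set of small measure, we can therefore move the state along the segment to any point of $\cR(z)$, up to a small error. The out-flow in the direction of the segment then records the full nonlinear collision term at that state. A generic $h$ contains a dense family of such configurations, each in three copies that differ by a small time shift. Comparing the copies eliminates the unknown background.

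Section~\ref{sec:prelim} establishes \eqref{eq:structure}, and Section~\ref{sec:forward} treats the forward problem. The set $\cG$ is constructed in Section~\ref{sec:generic}. The inverse results are proved in Section~\ref{sec:inverse}. Two elementary facts about Maxwellians are collected in Appendix~\ref{sec:app}.

\section{Preliminaries and analysis of the macroscopic state}\label{sec:prelim}

\subsection{Preliminaries}
For $v\ne0$ and $z=(t,x)\in\cQ$, we write
\[
\hat v=(1,v),\qquad\tau_\pm(x,v)=\inf\{s>0:x\pm sv\notin\Omega\},\qquad\sigma(z,v)=\min\{t,\tau_-(x,v)\}.
\]
We call $\tau_\pm(x,v)$ \emph{regular} if the ray meets $\p\Omega$ transversally at this time. By the implicit function theorem, $\tau_\pm$ is then $C^1$ and regular near $(x,v)$. By Sard's theorem, for each $x\in\Omega$ both times are regular for a.e. $v$. For $z\in\cQ$ let
\begin{align*}
V_-(z)&=\{v\neq0:\ \tau_-\text{ is regular},\ x-\tau_-v\in\Gamma_-,\ \tau_-<t\},\\
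V_+(z)&=\{v\neq0:\ \tau_-\text{ and }\tau_+\text{ are regular},\ x+\tau_+v\in\Gamma_+,\ t+\tau_+<t^*\},
\end{align*}
and let $V_-(z)=\emptyset$ for $z\notin\cQ$. The sets $\{(z,v):v\in V_\pm(z)\}$ are open. For $z\in\cQ$, visibility shows that $V_\pm(z)\ne\emptyset$, and $sV_\pm(z)\subset V_\pm(z)$ for $s\ge1$.

A \emph{profile} is a measurable function $g:\R^3\to[-1,1]$, and we put $|g|_\mu=\int|g|\mu\,dv$. A \emph{profile at $z$} is one that vanishes outside $V_-(z)$. By openness,
\begin{equation}\label{eq:lsc}
|g\one_{V_-(z')}-g|_\mu\to0\quad\text{as }z'\to z,\qquad\text{for every profile $g$ at $z$.}
\end{equation}
For $h\in\cH$ let $h^\flat(z,v)=h(z-\tau_-\hat v,v)$ if $v\in V_-(z)$, and $h^\flat(z,v)=0$ otherwise. For fixed $t$ and $v$, the map from $x$ to the entry point $(t',x')=z-\tau_-\hat v$ is injective, and $dx=|\nu\cdot v|\,dt'dS_{x'}$. Therefore
\begin{equation}\label{eq:flat}
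\int_\Omega|(h-h')^\flat(t,x,\cdot)|_\mu\,dx\le e^t\,d(h,h').
\end{equation}

\begin{lemma}\label{lem:average}
If $0\le\Phi\in L^1\cap L^\infty(\R^3)$, $f\in L^1\cap L^\infty(\R^4)$ and $\delta>0$, then
\[
\sup_{z\in\R^4}\int_0^\infty\!\!\int_{\R^3}\Phi(v)|f(z-s\hat v)|\,dv\,ds\le\delta\|\Phi\|_{L^1}\|f\|_{L^\infty}+\delta^{-3}\|\Phi\|_{L^\infty}\|f\|_{L^1}.
\]
In particular, the left side tends to zero if $f\to0$ in $L^1$ and $f$ stays bounded in $L^\infty$.
\end{lemma}
\begin{proof}
Split the integral at $s=\delta$. The map $(s,v)\mapsto z-s\hat v$ is injective for $s>0$ and has Jacobian $s^3$.
\end{proof}

\begin{lemma}\label{lem:L1}
Let $F,F'$ be solutions with the same $\Lambda$-bounded $q$ and the same initial data. For finite $t_1\le t^*$, the function $D=\jv^2|F-F'|$ satisfies
\[
\sup_{t<t_1}\int_{\Omega\times\R^3}D(t)+\int_0^{t_1}\!\!\int_{S_+}D\,|\nu\cdot v|\le C\int_0^{t_1}\!\!\int_{S_-}D\,|\nu\cdot v| .
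\]
The constant depends only on $t_1$, $\Lambda$, and the compact sets and majorants in the definition of a solution.
\end{lemma}
\begin{proof}
On compact subsets of $\cU$, the maps $m\mapsto q(z,m)$ and $m\mapsto M_m\in L^1(\jv^2dv)$ are bounded and Lipschitz. Hence the two collision terms differ by at most $C\int D\,dv$ in $L^1(\jv^2dv)$. Integrate along the characteristics and apply Gronwall's inequality.
\end{proof}

\subsection{The decomposition of $m$}
Let $F$ be a solution with the data \eqref{eq:input} and a $\Lambda$-bounded $q$. Put $a(z)=q(z,m(z))$. With $\sigma=\sigma(z,v)$, define
\begin{align*}
E(z,v)&=\exp\Big(-\int_0^\sigma a(z-s\hat v)\,ds\Big),\\
G(z,v)&=\int_0^\sigma\exp\Big(-\int_0^sa(z-s'\hat v)\,ds'\Big)a(z-s\hat v)M_{m(z-s\hat v)}(v)\,ds,
\end{align*}
and
\begin{equation}\label{eq:nW}
\begin{gathered}
W(z,v)=\varepsilon(t-\sigma)M_{b(t-\sigma)}(v)E(z,v),\qquad L_zg=\int\varphi\, W(z,\cdot)\,g\,dv,\\
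n(z)=\int\varphi\,\big(EM_{b(t-\sigma)}+G\big)\,dv.
\end{gathered}
\end{equation}
The map $(s,v)\mapsto z-s\hat v$ is a diffeomorphism for $s>0$. So for \emph{every} $z\in\cQ$, the functions $E,G,W$ are well defined for a.e. $v$. On bounded time intervals, $G$ and $W$ are bounded by a fixed Gaussian. Duhamel's formula reads
\[
F=EM_{b(t-\sigma)}+G+Wh^\flat,
\]
and taking moments gives \eqref{eq:structure}.

\begin{lemma}\label{lem:structure}\
\begin{enumerate}
\item[(i)] The maps $z\mapsto n(z)$ and $z\mapsto W(z,\cdot)\in L^1(\jv^2dv)$ are continuous on $\cQ$. The map $(z,g)\mapsto n(z)+L_zg$ is bounded and uniformly continuous when $z$ ranges over a compact subset of $\cQ$ and $g$ over the profiles, with the norm $|\cdot|_\mu$.
\item[(ii)] The convex set $\cR(z)$ lies in $\cU$ and contains $n(z)$ in its interior. Moreover, $m(z)\in\cR(z)$ for a.e. $z$.
\item[(iii)] For small inputs, let $W^0$ be the weight corresponding to $h=0$. As $d(h,0)\to0$, we have $n(z)\to\e$ and $W(z,\cdot)\to W^0(z,\cdot)$ in $L^1(\jv^2dv)$. The convergence is uniform in $z$ on bounded time intervals, and uniform over $\Lambda$-bounded $q$.
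\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z_k\to z$. Restrict $a$ and $m$ to a bounded time interval containing these points, and extend them by zero. Translations are continuous in $L^1$, so Lemma~\ref{lem:average} gives $(a,m)(z_k-s\hat v)\to(a,m)(z-s\hat v)$ in $L^1(\mu\,dv\,ds)$. Along a subsequence, the convergence holds in $L^1(ds)$ for a.e. $v$. Also $\sigma(z_k,v)\to\sigma(z,v)$ for a.e. $v$. Thus $E$, $G$ and $W$ converge for a.e. $v$, and dominated convergence proves the first assertion. The second follows from the first and the Gaussian bound on $W$.

(ii) A point of $\cR(z)$ is the vector of moments of a function that is at least $\frac12EM_{b(t-\sigma)}>0$, so it lies in $\cU$. The five components of $\varphi W(z,\cdot)$ are linearly independent on the open set $V_-(z)$. Hence $L_z$ maps $L^\infty(V_-(z))$ onto $\R^5$, and $n(z)$ is an interior point. The last claim is \eqref{eq:structure}.

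(iii) By Theorem~\ref{thm:forward}, the solutions have a common majorant, and their states lie in a common compact set. Lemma~\ref{lem:L1} with $F'=\mu$ shows that $m\to\e$ and $a-q(\cdot,\e)\to0$ in $L^1((0,t_1)\times\Omega)$. Replacing $M_m$ by $\mu$ in the definition of $G$ gives $(1-E)\mu$. Consequently
\[
|E\mu+G-\mu|+|W-W^0|\le Ce^{-c|v|^2}\int_0^\sigma\big(|m-\e|+|a-q(\cdot,\e)|\big)(z-s\hat v)\,ds,
\]
and Lemma~\ref{lem:average} applies.
\end{proof}

\section{Existence of global bounded solutions}\label{sec:forward}
For $f=F-M_*$ put $\zeta=\int\varphi f\,dv$ and $\mathbf Pf=\zeta\cdot\nabla_mM_m|_{m=m_*}$. The function $\mathbf Pf$ lies in the span of the components of $\varphi M_*$ and has the same moments as $f$. Thus $\mathbf P$ is the orthogonal projection onto this span in $L^2(M_*^{-1}dv)$, and $|\mathbf Pf|\le C\jv^2M_*|\zeta|$. By \eqref{eq:weight} and Taylor's formula, for small $|\zeta|$,
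\begin{equation}\label{eq:taylor}
M_{m_*+\zeta}=M_*+\mathbf Pf+\mathcal N(\zeta),\qquad\|\mathcal N(\zeta)\|_\omega\le C|\zeta|^2,\qquad\|\nabla\mathcal N(\zeta)\|_\omega\le C.
\end{equation}
We shall not expand $q$. Instead we prove a linear estimate that is uniform over measurable coefficients.

\subsection{Decay for the linearized equation}
\begin{proposition}\label{prop:linear}
Let $a(t,x)$ be measurable with $A^{-1}\le a\le A$. There are $c,C>0$, depending only on $A,\Omega,m_*,\omega$, with the following property. For $t_1<\infty$ put $\tn f=\sup_{t\le t_1}e^{ct}\|f(t)\|_\omega$. If $\tn f<\infty$ and
\[
\{\p_t+v\cdot\nabla_x+a(\mathbf I-\mathbf P)\}f=\Psi,\qquad f|_{t=0}=f_{in},\qquad f|_{S_-}=f_-,
\]
then $\tn f\le C(\|f_{in}\|_\omega+\tn{f_-}+\tn\Psi)$.
\end{proposition}
\begin{proof}
Write $f=f_1+f_2$, where $f_1$ carries the data and solves $\{\p_t+v\cdot\nabla_x+a\}f_1=\Psi$. For $c\le1/(2A)$, Duhamel's formula gives the required bound for $f_1$. The function $f_2$ has zero data and solves $\{\p_t+v\cdot\nabla_x+a\}f_2=a\mathbf Pf$. Extending $\zeta$ by zero outside $\Omega$, we get
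\begin{equation}\label{eq:f2}
|f_2(t,x,v)|\le C\jv^2M_*\int_0^te^{-s/A}|\zeta(t-s,x-sv)|\,ds.
\end{equation}

\noindent\textbf{Step 1. $L^2$ estimate.}
Let $\|\cdot\|$ be the norm of $L^2(\Omega\times\R^3;M_*^{-1}dx\,dv)$. By \eqref{eq:f2}, $\|\jv f_2(t)\|$ is bounded on $[0,t_1]$. Let $\psi=1-\varsigma\,x\cdot v/\jv$, with $\varsigma>0$ so small that $\frac12\le\psi\le\frac32$. Multiply
\[
\{\p_t+v\cdot\nabla_x+a(\mathbf I-\mathbf P)\}f_2=a\mathbf Pf_1
\]
by $\psi f_2/M_*$ and integrate. The boundary term is nonnegative, so
\begin{multline*}
\frac12\frac d{dt}\|\psi^{1/2}f_2\|^2+\frac\varsigma2\big\||v|\jv^{-1/2}f_2\big\|^2+\frac1A\|(\mathbf I-\mathbf P)f_2\|^2\\
\le C\varsigma\|(\mathbf I-\mathbf P)f_2\|\,\|f_2\|+C\|f_1\|_\omega\|f_2\|.
\end{multline*}
All norms on the range of $\mathbf P$ are equivalent, so $\|\mathbf Pf_2\|\le C\|\one_{|v|>1}\mathbf Pf_2\|$. It follows that
\[
\|f_2\|^2\le C_0\Big(\big\||v|\jv^{-1/2}f_2\big\|^2+\|(\mathbf I-\mathbf P)f_2\|^2\Big).
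\]
The first term on the right of the energy inequality is at most $\frac{\varsigma}{4C_0}\|f_2\|^2+C\varsigma\|(\mathbf I-\mathbf P)f_2\|^2$. Choose $\varsigma$ small, and then $c$ small. Then $y=\|\psi^{1/2}f_2\|$ satisfies $\frac12(y^2)'+2cy^2\le C\|f_1\|_\omega\, y$ and $y(0)=0$. Hence $e^{ct}y(t)\le C\tn{f_1}$, and therefore
\begin{equation}\label{eq:L2}
e^{ct}\|\zeta(t)\|_{L^2(\Omega)}\le C\tn{f_1}.
\end{equation}

\noindent\textbf{Step 2. $L^\infty$ estimate.}
Let $X=\sup_{t\le t_1}e^{ct}\|\zeta(t)\|_{L^\infty}$, which is finite. Take moments in \eqref{eq:f2} and split the integral at $s=\delta$. For $s>\delta$, the Cauchy--Schwarz inequality gives
\[
\int\jv^4M_*|\zeta(t-s,x-sv)|\,dv\le C\delta^{-3/2}\|\zeta(t-s)\|_{L^2(\Omega)}.
\]
With \eqref{eq:L2} we obtain $X\le C\delta X+C(1+\delta^{-3/2})\tn{f_1}$. A small $\delta$ gives $X\le C\tn{f_1}$, and \eqref{eq:f2} gives $\tn{f_2}\le CX$.
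\end{proof}

\subsection{The nonlinear equation - Proof of Theorem~\ref{thm:forward}}
\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Fix a closed ball about $m_*$ in $\cU$ on which \eqref{eq:taylor} holds, and let $A$ be the maximum of $\Lambda$ on it. For $r_0$ smaller than its radius, let $\chi$ be the nearest point projection of $\R^5$ onto $\{|\zeta|\le r_0\}$. Consider
\[
\{\p_t+v\cdot\nabla_x\}f=q\big(z,m_*+\chi(\zeta)\big)\big(\mathbf Pf-f+\mathcal N(\chi(\zeta))\big)
\]
with the data $f_{in}=F_{in}-M_*$ and $f_-=F_--M_*$. In the norm $\|\cdot\|_\omega$, the right side has linear growth in $f$ and is Lipschitz on bounded sets. Picard iteration along the characteristics therefore gives a global solution, bounded on bounded time intervals.

Apply Proposition~\ref{prop:linear} with $a=q(z,m_*+\chi(\zeta))$ and $\Psi=a\mathcal N(\chi(\zeta))$. By \eqref{eq:taylor}, $\tn\Psi\le Cr_0\tn f$. For small $r_0$ this term is absorbed, and we obtain \eqref{eq:decay} for $F=M_*+f$. If $\varepsilon_0$ is small, then $|\zeta|\le r_0$ for all times. So $\chi(\zeta)=\zeta$, and $F$ solves \eqref{eq:IBVP}.

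Uniqueness follows from Lemma~\ref{lem:L1}, and nonnegativity from Duhamel's formula. For $\omega=\jv^6$, every constant above is locally uniform in $m_*$.
\end{proof}

\section{Generic in-flow data}\label{sec:generic}

\subsection{Characteristics that meet a segment}
Let $Z\subset\R^4$ be a compact line segment and $r\ge0$. We denote by $\cC^r(Z)$ the set of $(z,v')\in\R^4\times\R^3$ for which the line $z+\R\hat v'$ is at distance at most $r$ from $Z$. Membership in this set depends only on the line.

\begin{lemma}\label{lem:thin}
As $r\to0$, the following hold.
\begin{enumerate}
\item[(i)] The set $\Sigma_-\cap\cC^r(Z)$ has measure tending to zero, for the measure that defines $d$.
\item[(ii)] For every $z\notin Z$, we have $\sup_{|z'-z|\le r}|\one_{\cC^r(Z)}(z',\cdot)|_\mu\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $\cC^r(Z)$ decrease to $\cC^0(Z)$, and both measures are finite. For fixed $v'$, the condition $(t,x,v')\in\cC^0(Z)$ says that $x-tv'$ lies on a certain segment in $\R^3$. The map $(t,x)\mapsto x-tv'$ is a local diffeomorphism on the part of $\R\times\p\Omega$ where $\nu\cdot v'<0$. So $\Sigma_-\cap\cC^0(Z)$ is null, which proves (i).

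If $|z'-z|\le r$ and $(z',v')\in\cC^r(Z)$, then $(z,v')\in\cC^{2r}(Z)$. For $z=(t,x)\notin Z$, the velocities with $(z,v')\in\cC^0(Z)$ have the form $(x-x'')/(t-t'')$ with $(t'',x'')\in Z$ and $t''\neq t$. They form a null set, which proves (ii).
\end{proof}

\subsection{Construction of $\cG$}
A \emph{probe} consists of a rational point $z_0=(t_0,x_0)\in\cQ$, a rational velocity $v\in V_+(z_0)$, a rational length $\lambda\in(0,\tau_+(x_0,v))$, and three profiles $g_1,g_2,g_3$. Let $J=(-\sigma(z_0,v),\tau_+(x_0,v))$. For $\delta>0$ and $(y,u)\in\R^6$, consider the three lines
\begin{equation}\label{eq:lines}
\ell_j(s)=\big(t_0+j\delta+s,\ x_0+y+s(v+u)\big),\qquad j=1,2,3.
\end{equation}
They differ only by a shift in time. Define $\cE=\cE_1+\cE_2+\cE_3$, a function of $(h,\delta,y,u)$, by
\begin{align*}
\cE_1&=\sum_j\big|h^\flat(\ell_j(0),v+u)-h^\flat(\ell_1(0),v+u)\big|,\\
\cE_2&=\sum_j\int_{J\setminus[0,\lambda]}\big|h^\flat(\ell_j(s),\cdot)-h^\flat(\ell_1(s),\cdot)\big|_\mu\,ds,\\
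\cE_3&=\sum_j\int_0^\lambda\big|h^\flat(\ell_j(s),\cdot)-g_j\one_{V_-(\ell_j(s))}\big|_\mu\,ds.
\end{align*}
When $\cE$ is small, the three lines start from nearly the same value. They also receive nearly the same profiles, except on $[0,\lambda]$, where $\ell_j$ receives $g_j$. Let $\bar\cE(h,\delta,r)$ be the mean of $\cE$ over the ball $|(y,u)|\le r$.

\begin{proposition}\label{prop:generic}
There is a dense $G_\delta$ set $\cG\subset\cH$ such that, for every $h\in\cG$ and every probe, there are positive $\delta_k,r_k\to0$ with $\bar\cE(h,\delta_k,r_k)\to0$.
\end{proposition}
\begin{proof}
The quantity $\cE$ is Lipschitz in the profiles for $|\cdot|_\mu$, uniformly in the other variables. It is therefore enough to take the profiles from a countable dense set, which leaves countably many probes. By Baire's theorem, it suffices to show that for each probe and each $\eta>0$ the set
\[
\cG_\eta=\{h\in\cH:\ \bar\cE(h,\delta,r)<\eta\text{ for some }\delta,r\in(0,\eta)\}
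\]
is open and dense. By \eqref{eq:flat}, $\bar\cE(\cdot,\delta,r)$ is continuous on $\cH$, so $\cG_\eta$ is open.

To prove density, let $h_0$ belong to the dense set $\cH\cap C_c(\Sigma_-)$. Then $h_0^\flat$ is continuous at every $(z,v')$ with $z\in\cQ$ at which $\tau_-$ is regular. By dominated convergence, $\cE_1+\cE_2\to0$ for $h_0$ as $(\delta,y,u)\to0$. Fix $\delta\in(0,\eta)$ such that this sum is less than $\eta/2$ for all small $(y,u)$.

Let $\ell_j^0$ be the line \eqref{eq:lines} with $y=u=0$, and let $Z_j=\ell_j^0([0,\lambda])$. Since $v\ne0$, the three lines $\ell_j^0$ are disjoint. Put $r'=(1+|J|)r$, so that $|\ell_j(s)-\ell_j^0(s)|\le r'$ for $s\in J$ and $|(y,u)|\le r$. On $\Sigma_-$ define
\[
h_r(z,v')=\begin{cases}
g_j(v')&\text{if }(z,v')\in\cC^{r'}(Z_j)\setminus\bigcup_{i\ne j}\cC^{r'}(Z_i)\text{ and }|v'-v|>r,\\
h_0(z,v')&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:thin}(i), $h_r\to h_0$ in $\cH$ as $r\to0$. We estimate the three terms for $h_r$, uniformly in $|(y,u)|\le r$.

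The term $\cE_1$ is the same for $h_r$ and $h_0$, because $|u|\le r$.

For $s\in J\setminus[0,\lambda]$, the point $\ell_j^0(s)$ lies on none of the segments $Z_i$. By Lemma~\ref{lem:thin}(ii), $|(h_r-h_0)^\flat(\ell_j(s),\cdot)|_\mu\to0$. Dominated convergence shows that the change in $\cE_2$ tends to zero.

For $s\in[0,\lambda]$, every line through $\ell_j(s)$ belongs to $\cC^{r'}(Z_j)$. Hence $h_r^\flat(\ell_j(s),v')=g_j(v')\one_{V_-(\ell_j(s))}(v')$, unless $|v'-v|\le r$ or the line belongs to $\cC^{r'}(Z_i)$ for some $i\ne j$. Since $\ell_j^0(s)\notin Z_i$, Lemma~\ref{lem:thin}(ii) and dominated convergence give $\cE_3\to0$.

Thus $h_r\in\cG_\eta$ for small $r$.
\end{proof}

\section{Inverse problems - Proofs of Theorems~\ref{thm:main}, \ref{thm:stability} and \ref{thm:all}}\label{sec:inverse}

\subsection{The response to a probe}
Fix $h\in\cG$, a rational $z_0\in\cQ$, a rational $v\in V_+(z_0)$, and profiles $g_1,g_2,g_3$ at $z_0$. For each small rational $\lambda>0$, Proposition~\ref{prop:generic} provides parameters $(\delta_k,y_k,u_k)\to0$ along which $\cE\to0$. We suppress $k$ in the notation for the lines \eqref{eq:lines}.

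In choosing $(y_k,u_k)$ we may avoid any null set. By Fubini's theorem, we may therefore assume the following for any finite list of statements about the solutions under consideration. Those that hold for a.e. characteristic, or a.e. on $\Sigma_+$, hold for the lines $\ell_j$. Those that hold for a.e. $z\in\cQ$ hold at a.e. point of these lines in $\cQ$.

For quantities depending on $k$ and $\lambda$, we write
\[
X\approx X'\qquad\text{if}\qquad\limsup_{k\to\infty}|X-X'|=o(\lambda)\quad\text{as }\lambda\to0.
\]

\begin{lemma}\label{lem:response}
Let $F$ be a solution with the data \eqref{eq:input} and an admissible $q=\gamma\kappa$. Put $p_j=n(z_0)+L_{z_0}g_j$ and $\kappa_j=\kappa(z_0,p_j)$. Let $Y_j^+$ be the value of $F$ where $\ell_j$ exits $\Omega$; this point lies in $\Sigma_+$ for large $k$. Then
\begin{equation}\label{eq:state}
\int_0^\lambda|m(\ell_j(s))-p_j|\,ds\approx0.
\end{equation}
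Moreover, there are numbers $\vartheta$ and $\bar Y$, depending on $k$ and $\lambda$ but not on $j$, such that
\begin{equation}\label{eq:response}
Y_j^+-Y_1^+\approx\vartheta\Big[\kappa_j\big(M_{p_j}(v)-\bar Y\big)-\kappa_1\big(M_{p_1}(v)-\bar Y\big)\Big],
\end{equation}
and $\vartheta\ge c\lambda$ with $c>0$ independent of $k$ and $\lambda$.
\end{lemma}
\begin{proof}
\textbf{Step 1. The states.}
Write $m_j(s)=m(\ell_j(s))$. By \eqref{eq:structure}, Lemma~\ref{lem:structure}(i) and $\cE_3\to0$,
\[
\int_0^\lambda\Big|m_j(s)-n(\ell_j(s))-L_{\ell_j(s)}\big(g_j\one_{V_-(\ell_j(s))}\big)\Big|\,ds\to0\qquad\text{as }k\to\infty.
\]
By \eqref{eq:lsc}, $n(z)+L_z(g_j\one_{V_-(z)})\to p_j$ as $z\to z_0$. This proves \eqref{eq:state}. In the same way, $\cE_2\to0$ gives
\begin{equation}\label{eq:outside}
\int_{I\setminus[0,\lambda]}|m_j-m_1|\,ds\to0\qquad\text{for every compact }I\subset J.
\end{equation}

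\noindent\textbf{Step 2. Outside the segment.}
The functions $Y_j(s)=F(\ell_j(s),v+u_k)$ satisfy
\begin{equation}\label{eq:ODE}
Y_j'=\gamma_k(s)\,\kappa(\ell_j(s),m_j(s))\big(M_{m_j(s)}(v+u_k)-Y_j\big).
\end{equation}
The factor $\gamma_k(s)=\gamma(x_0+y_k+s(v+u_k))$ is the same for all $j$, so no continuity of $\gamma$ is needed. Both $Y_j$ and $Y_j'$ are uniformly bounded.

Since $\tau_\pm(x_0,v)$ are regular, the parameters at which the three characteristics begin and end converge to the endpoints of $J$. The starting values are $M_{b(t-\sigma)}(1+\varepsilon(t-\sigma)h^\flat)$, evaluated at $(\ell_j(0),v+u_k)$. Their differences tend to zero because $\cE_1\to0$.

By \eqref{eq:outside} and the continuity of $\kappa$, the difference $D_j=Y_j-Y_1$ satisfies
\[
D_j'+a(\ell_1(s))D_j\to0\quad\text{in }L^1(I\setminus[0,\lambda]).
\]
Letting $I$ increase to $J$ and using the bound on $Y_j'$, we conclude that, as $k\to\infty$,
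\begin{equation}\label{eq:propagate}
D_j(0)\to0,\qquad Y_j^+-Y_1^+-E_kD_j(\lambda)\to0.
\end{equation}
Here $E_k=\exp(-\int a(\ell_1(s))\,ds)$, where the integral runs from $\lambda$ to the exit parameter. It is bounded below by a positive constant.

\noindent\textbf{Step 3. On the segment.}
Let $\bar Y=Y_1(0)$. On $[0,\lambda]$ we have $|Y_j-\bar Y|\le C\lambda+|D_j(0)|$. Integrating \eqref{eq:ODE} and using \eqref{eq:state}, we get
\[
Y_j(\lambda)-Y_j(0)\approx\Big(\int_0^\lambda\gamma_k\,ds\Big)\kappa_j\big(M_{p_j}(v)-\bar Y\big).
\]
Together with \eqref{eq:propagate}, this gives \eqref{eq:response} with $\vartheta=E_k\int_0^\lambda\gamma_k\,ds$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} - recover $q$ from one measurement}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $q(z,\cdot)=\tilde q(z,\cdot)$ on $\cR(z)$ for a.e. $z$. Since $m(z)\in\cR(z)$, the function $F$ also solves the problem for $\tilde q$. Lemma~\ref{lem:L1} gives $F=\tilde F$, in the interior and on $\Sigma_+$.

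Conversely, suppose that $F=\tilde F$ on $\Sigma_+$. A tilde marks the objects associated with $\tilde q$ and $\tilde F$.

\medskip\noindent\textbf{Step 1. Comparison of the kernels.}
Fix a rational $z_0\in\cQ$. Regard $L=L_{z_0}$ and $\tilde L=\tilde L_{z_0}$ as maps on $L^\infty(V_-(z_0))$. We claim that $\ker L\subset\ker\tilde L$.

Otherwise there is $g$ with $|g|\le\frac16$, $Lg=0$ and $\tilde Lg\ne0$. Since $\tilde L$ is onto, we can choose $g_0$ with $|g_0|\le\frac12$ such that $\tilde n(z_0)+\tilde Lg_0$ is not a multiple of $\tilde Lg$. Take the profiles $g_j=g_0+jg$. Then $p_1=p_2=p_3$, whereas no two of $\tilde p_1,\tilde p_2,\tilde p_3$ are proportional. Choose $(c_1,c_2,c_3)\ne0$ with
\[
\sum_jc_j=0,\qquad\sum_jc_j\tilde\kappa_j=0.
\]
None of these choices involves $v$.

Let $v\in V_+(z_0)$ be rational, and apply Lemma~\ref{lem:response} to both solutions along the same lines. For $F$ it gives $Y_j^+-Y_1^+\approx0$. The out-flows agree, so for $\tilde F$ it gives
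\[
0\approx\sum_jc_j(\tilde Y_j^+-\tilde Y_1^+)\approx\tilde\vartheta\sum_jc_j\tilde\kappa_jM_{\tilde p_j}(v).
\]
The last sum does not depend on $k$ or $\lambda$, and $\tilde\vartheta\ge c\lambda$. So this sum vanishes. By continuity it vanishes for all $v$ in the open set $V_+(z_0)$. As $\tilde\kappa_j>0$, this contradicts Lemma~\ref{lem:independent}.

\medskip\noindent\textbf{Step 2. Recovery of the attenuation.}
By Step 1, $\tilde L=BL$ for some $5\times5$ matrix $B$. Thus the ratio $R=\tilde W(z_0,\cdot)/W(z_0,\cdot)=\tilde E(z_0,\cdot)/E(z_0,\cdot)$ satisfies
\[
R\,\varphi=B\varphi\qquad\text{a.e. on }V_-(z_0).
\]
The first component shows that $R$ is a polynomial. The last shows that $|v|^2R$ has degree at most two. Hence $R$ is constant. On the other hand, $|\log R(v)|\le C\tau_-(x_0,v)\le C/|v|$, and the open set $V_-(z_0)$ is unbounded. Therefore $R=1$.

So $W(z,\cdot)=\tilde W(z,\cdot)$ a.e. on $V_-(z)$ for rational $z$. By Lemma~\ref{lem:structure}(i) and \eqref{eq:lsc}, this holds for every $z\in\cQ$.

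\medskip\noindent\textbf{Step 3. Recovery of the solution.}
We have shown that
\[
\int_0^{\tau_-(x,v)}(a-\tilde a)(z-s\hat v)\,ds=0
\]
a.e. on the open set $\{(z,v):v\in V_-(z)\}$. Applying $\p_t+v\cdot\nabla_x$ in the sense of distributions gives $a(z)=\tilde a(z)$ a.e. on this set. Its projection is $\cQ$, so $a=\tilde a$ a.e. in $\cQ$.

Both $F$ and $\tilde F$ now solve \eqref{eq:IBVP} with the state-independent frequency $a(z)$. On bounded time intervals it lies between two positive constants. Lemma~\ref{lem:L1} yields $F=\tilde F$, and in particular $m=\tilde m$.

\medskip\noindent\textbf{Step 4. Recovery of $q$ on $\cR(z)$.}
The function $\Theta=\kappa/\tilde\kappa$ is continuous. By Step 3,
\begin{equation}\label{eq:Theta}
\Theta(z,m(z))=\tilde\gamma(x)/\gamma(x)\qquad\text{for a.e. }z\in\cQ.
\end{equation}
Take a rational $z_0$, a rational $v\in V_+(z_0)$, and arbitrary profiles $g_j$ at $z_0$. The lines $\ell_j$ have the same spatial component. So \eqref{eq:Theta} shows that $\int_0^\lambda\Theta(\ell_j(s),m(\ell_j(s)))\,ds$ does not depend on $j$. By \eqref{eq:state}, this integral is $\approx\lambda\Theta(z_0,p_j)$. Hence $\Theta(z_0,\cdot)$ is constant on $\cR(z_0)$.

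Now let $z\in\cQ$ be arbitrary, let $g$ be a profile at $z$, and let $z_i\to z$ be rational. Then
\[
\Theta\big(z_i,n(z_i)+L_{z_i}(g\one_{V_-(z_i)})\big)=\Theta(z_i,n(z_i)).
\]
Passing to the limit shows that $\Theta(z,\cdot)$ is constant on $\cR(z)$. For a.e. $z$ we have $m(z)\in\cR(z)$, so this constant is $\tilde\gamma(x)/\gamma(x)$ by \eqref{eq:Theta}. That is, $q(z,\cdot)=\tilde q(z,\cdot)$ on $\cR(z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
For a.e. $z$, the functions $q(z,\cdot)$ and $\tilde q(z,\cdot)$ agree on a nonempty open subset of the connected set $\cU$. If they are real analytic, they agree on $\cU$. For power laws, take logarithms and use the linear independence of $1$, $\log\rho$ and $\log T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The support function of the convex set $\cR(z)-n(z)$ in a unit direction $\xi\in\R^5$ is
\[
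\int_{V_-(z)}|\xi\cdot\varphi|\,W\,dv\ge c\int_{V_-(z)}|\xi\cdot\varphi|\,\mu\,dv,
\]
with $c>0$ independent of $z\in\mathcal K$, $h$ and $q$. The last integral is positive, and it is lower semicontinuous in $(z,\xi)$ by Fatou's lemma. Hence there is $r>0$ such that $\cR(z)$ contains the closed ball of radius $2r$ about $n(z)$ for all $z\in\mathcal K$. By Lemma~\ref{lem:structure}(iii), $|n(z)-\e|\le r$ on $\mathcal K$ if $\eta$ is small. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability} - stability}
We make Steps 1 and 2 above quantitative. The background is now $\mu$, so one line is enough.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Write $\Delta=\Delta(q,\tilde q)$ and $t_0=t^*/2$. By compactness, it suffices to prove \eqref{eq:stability} for $x$ near a given $\bar x\in\Omega$. Choose closed balls $B_\pm\subset\R^3$ and a closed ball about $(t_0,\bar x)$ in $\cQ$ such that $B_\pm\cup2B_\pm\subset V_\pm(z')$ for all $z'$ in the latter. We let $z=(t_0,x)$ range over the concentric ball of half the radius. All constants below are uniform in $x$, $q$ and $\tilde q$. We may assume that $\Delta$ is small.

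Put $V=B_-\cup2B_-$ and
\[
E_\pm(x,v)=\exp\Big(-\int_0^{\tau_\pm(x,v)}q(x\pm sv,\e)\,ds\Big),\qquad
L^xg=\varepsilon\int_V\varphi\,\mu\,E_-(x,\cdot)\,g\,dv.
\]
A change of variable gives
\begin{equation}\label{eq:double}
E_\pm(x,v)=E_\pm(x,2v)^2.
\end{equation}
The operators $L^x:L^\infty(V)\to\R^5$ are Lipschitz in $x$. For profiles $g$ supported in $V$, the point $\e+L^xg$ is the vector of moments of a function between $\mu/2$ and $3\mu/2$. So it lies in a fixed compact convex subset of $\cU$. Define
\[
H(g,v)=E_+(x,v)\,q(x,p)\big(M_p(v)-\mu(v)\big),\qquad p=\e+L^xg.
\]

\noindent\textbf{Step 1. The data control $H$.}
Let $g$ be a profile supported in $V$, let $v\in B_+\cup2B_+$, and let $\lambda>0$ be small. Put $Z=\{z+s\hat v:0\le s\le\lambda\}$, $J=(-\sigma(z,v),\tau_+(x,v))$ and $r'=(1+|J|)r$. On $\Sigma_-$ let
\[
h_r(z',v')=g(v')\,\one_{\cC^{r'}(Z)}(z',v')\,\one_{|v'-v|>r}.
\]
Then $\|h_r\|_{L^\infty}\le\|g\|_{L^\infty}$, and $d(h_r,0)\to0$ as $r\to0$ by Lemma~\ref{lem:thin}(i).

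For each $r$, choose a line $\ell(s)=(t_0+s,x+y+s(v+u))$ with $|(y,u)|\le r$, avoiding the exceptional null sets of the two solutions with input $h_r$. Along it, both solutions start from $\mu(v+u)$, and their exit values differ by at most $\Delta\|g\|_{L^\infty}$. By \eqref{eq:structure}, Lemma~\ref{lem:structure} and Lemma~\ref{lem:thin}(ii), as $r\to0$,
\[
m(\ell(s))\to p(s):=\e+\one_{[0,\lambda]}(s)L^{x+sv}g\qquad\text{in }L^1_{loc}(J).
\]
We pass to the limit in the equation along $\ell$, treating the endpoints as in Lemma~\ref{lem:response}. The exit value of $F-\mu$ converges to
\[
\int_0^\lambda\exp\Big(-\int_s^{\tau_+(x,v)}q(x+s'v,p(s'))\,ds'\Big)q(x+sv,p(s))\big(M_{p(s)}(v)-\mu(v)\big)\,ds.
\]
On $[0,\lambda]$ we have $|p(s)-\e|\le C\|g\|_{L^\infty}$ and $|p(s)-p(0)|\le C\lambda\|g\|_{L^\infty}$. So this integral equals $\lambda H(g,v)+O(\lambda^2\|g\|_{L^\infty})$. The same holds for $\tilde q$, and thus $|H-\tilde H|\le C(\lambda+\Delta/\lambda)\|g\|_{L^\infty}$. Taking $\lambda=\Delta^{1/2}$, or $\lambda\to0$ if $\Delta=0$, we obtain
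\begin{equation}\label{eq:H}
|H(g,v)-\tilde H(g,v)|\le C\Delta^{1/2}\|g\|_{L^\infty},\qquad v\in B_+\cup2B_+.
\end{equation}

\noindent\textbf{Step 2. The incoming attenuation.}
Write $L=L^x$. If $g$ is a profile with $Lg=0$, then $H(g,\cdot)=0$. So \eqref{eq:H} and Lemma~\ref{lem:lower} give $|\tilde Lg|\le C\Delta^{1/2}\|g\|_{L^\infty}$. By scaling, this holds on all of $\ker L$.

The matrix $\int_V\varphi\otimes\varphi\,\mu E_-\,dv$ is uniformly positive definite. Hence $L$ has a uniformly bounded right inverse $L^\dagger:\R^5\to L^\infty(V)$. We apply the last bound to $g-L^\dagger Lg$. With the matrix $B=\tilde LL^\dagger$, this gives
\[
|\tilde Lg-BLg|\le C\Delta^{1/2}\|g\|_{L^\infty}\qquad\text{for all }g\in L^\infty(V).
\]
By duality, $R=\tilde E_-(x,\cdot)/E_-(x,\cdot)$ satisfies $\|R\varphi-B\varphi\|_{L^1(V)}\le C\Delta^{1/2}$.

Let $P$ and $Q$ be the first and last components of $B\varphi$. They are polynomials of degree at most two, and
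\[
\|R-P\|_{L^1(V)}+\big\||v|^2P-Q\big\|_{L^1(V)}\le C\Delta^{1/2}.
\]
All norms on the polynomials of degree at most four are equivalent. So the nonconstant coefficients of $P$ are $O(\Delta^{1/2})$, and $\|R-c_0\|_{L^1(V)}\le C\Delta^{1/2}$ for some constant $c_0$. Since $C^{-1}\le R\le C$, we may take $c_0$ in the same interval. By \eqref{eq:double}, $R(v)=R(2v)^2$ on $B_-$. This gives $|c_0-c_0^2|\le C\Delta^{1/2}$, and hence $|c_0-1|\le C\Delta^{1/2}$. We conclude that
\begin{equation}\label{eq:LL}
|Lg-\tilde Lg|\le C\Delta^{1/2}\|g\|_{L^\infty}.
\end{equation}

\noindent\textbf{Step 3. The collision frequency.}
Let $p\ne\e$ lie in a small fixed ball about $\e$, and put $g=L^\dagger(p-\e)$. Then $\|g\|_{L^\infty}\le C|p-\e|\le1$. By \eqref{eq:LL}, we may replace $\e+\tilde Lg$ by $p$ in $\tilde H(g,\cdot)$, with an error of at most $C\Delta^{1/2}|p-\e|$. Choose $v\in B_+$ for this $p$ as in Lemma~\ref{lem:lower}. Dividing \eqref{eq:H} by $|M_p-\mu|$ gives
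\[
|E_+(x,v')q(x,p)-\tilde E_+(x,v')\tilde q(x,p)|\le C\Delta^{1/2},\qquad v'\in\{v,2v\}.
\]
These products lie between two positive constants. By \eqref{eq:double},
\[
q(x,p)=\frac{\big(E_+(x,2v)q(x,p)\big)^2}{E_+(x,v)q(x,p)},
\]
and likewise for $\tilde q$. This proves \eqref{eq:stability}; the case $p=\e$ follows by continuity. For power laws, evaluate $\log q-\log\tilde q$ at $\e$ and at two fixed nearby states, one with $\rho\ne1=T$ and one with $\rho=1\ne T$.

\medskip\noindent\textbf{Step 4. Optimality.}
Let $x_0\in K$. For small $\lambda>0$, take $q=1$ and $\tilde q=1+(\lambda-|x-x_0|)_+$. The left side of \eqref{eq:stability} equals $\lambda$. For $h\in\cH$, the difference $D=\tilde F-F$ has zero data and satisfies
\[
\{\p_t+v\cdot\nabla_x+1\}D=M_{\tilde m}-M_m+(\tilde q-1)(M_{\tilde m}-\tilde F).
\]
Theorem~\ref{thm:forward} gives $|M_{\tilde m}-\tilde F|\le C\|h\|_{L^\infty}\jv^{-6}$. The integral of $\tilde q-1$ along a characteristic is at most $2\lambda^2/|v|$. Hence
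\[
|D(t,x,v)|\le C\jv^{-6}\Big(\int_0^t\|(\tilde m-m)(s)\|_{L^\infty}\,ds+\frac{\lambda^2}{|v|}\|h\|_{L^\infty}\Big),
\]
where the last term occurs only if the characteristic meets the ball $|x-x_0|<\lambda$. Taking moments and applying Gronwall's inequality, we get $\|\tilde m-m\|_{L^\infty}\le C\lambda^2\|h\|_{L^\infty}$. A characteristic that joins this ball to $\p\Omega$ within time $t^*$ has speed bounded below. Thus $\Delta\le C\lambda^2$, which excludes every exponent larger than $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all} - recover $q$ at all states}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a) We use Theorem~\ref{thm:forward} with $\omega=\jv^6$. Its threshold $\varepsilon_0(m_*)$ can be taken bounded below on compact subsets of $\cU$. Join the successive points of a dense sequence in $\cU$, starting from $\e$, by segments, and subdivide each segment finely. We obtain a sequence $b_0=\e,b_1,b_2,\dots$ that accumulates at every point of $\cU$ and satisfies
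\[
\|M_p-M_{b_k}\|_\omega\le\tfrac14\varepsilon_0(b_k)\qquad\text{for all }p\in[b_{k-1},b_k].
\]
Let $c_k$ and $C_k\ge1$ be the constants in \eqref{eq:decay} for $m_*=b_k$. Choose positive $\eta_k\to0$ with $\eta_k\le\frac14\min\{\varepsilon_0(b_k),\varepsilon_0(b_{k+1})\}$. Then choose $t_0=0$ and $t_k\ge t_{k-1}+2$ such that
\[
C_k\,\varepsilon_0(b_k)\,e^{-c_k(t_k-t_{k-1}-2)}\le\eta_k/2.
\]
Let $b(t)$ move linearly from $b_{k-1}$ to $b_k$ during $[t_{k-1},t_{k-1}+1]$, and stay at $b_k$ until time $t_k$. Finally, choose a continuous $\varepsilon(t)\in(0,\frac12]$ with $\varepsilon(t)\|M_{b(t)}\|_\omega\le\eta_k/(2C_k)$ on $[t_{k-1},t_k]$. These choices depend only on $\Omega$ and $\Lambda$.

Suppose that the solution exists up to time $t_{k-1}$ and that $\|F(t_{k-1})-M_{b_{k-1}}\|_\omega\le\eta_{k-1}$. This is true for $k=1$. Then both $F(t_{k-1})$ and the in-flow on $[t_{k-1},t_k]$ are within $\frac12\varepsilon_0(b_k)$ of $M_{b_k}$. Theorem~\ref{thm:forward} continues the solution up to time $t_k$. For $t\in[t_k-1,t_k]$ it gives
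\[
\|F(t)-M_{b_k}\|_\omega\le C_k\,\varepsilon_0(b_k)\,e^{-c_k(t-t_{k-1}-1)}+\eta_k/2\le\eta_k.
\]
By induction the solution is global, and $|m(t,x)-b_k|\le C\eta_k$ a.e. on $[t_k-1,t_k]\times\Omega$.

Now let $h\in\cG$, and suppose that the out-flows for $q$ and $\tilde q$ agree on $\Sigma_+$. Theorem~\ref{thm:main} gives $q(x,m(t,x))=\tilde q(x,m(t,x))$ for a.e. $(t,x)$. So for a.e. $x$ and every $k$, the continuous functions $q(x,\cdot)$ and $\tilde q(x,\cdot)$ agree at some point within $C\eta_k$ of $b_k$. These points are dense in $\cU$.

(b) A bounded $C^1$ domain satisfies a uniform interior cone condition. Hence
\[
\rho_0:=e^{-2t^*}\inf_{x\in\Omega}\int_{\{\tau_-(x,v)>t^*\}}\mu\,dv\in(0,1).
\]
Suppose that $1\le q\le2$, $F_{in}=\mu$ and $F_-\ge0$. By Duhamel's formula, every solution satisfies $F\ge e^{-2t^*}\mu\one_{\{\tau_->t^*\}}$, and so $\rho\ge\rho_0$. Therefore $q=1$ and $\tilde q=1+(\rho_0-\rho)_+$ have the same solutions.
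\end{proof}

\appendix
\section{Two facts about Maxwellians}\label{sec:app}

\begin{lemma}\label{lem:independent}
If no two of $p_1,\dots,p_N\in\cU$ are proportional, then $M_{p_1},\dots,M_{p_N}$ are linearly independent on every nonempty open subset of $\R^3$.
\end{lemma}
\begin{proof}
By analyticity, a linear relation on an open set holds on $\R^3$. The hypothesis says that the pairs $(U_j,T_j)$ are distinct. Choose a unit vector $w$ such that the pairs $(1/T_j,\ w\cdot U_j/T_j)$ are distinct. Then $M_{p_j}(sw)$ is a positive multiple of $\exp(-s^2/(2T_j)+s\,w\cdot U_j/T_j)$. The ratio of any two of these functions tends to $0$ or $\infty$ as $s\to\infty$. So the dominant term of a nontrivial relation could not be cancelled.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $K_0\subset\cU$ be compact, and let $B_0\subset\R^3$ be a closed ball of positive radius. There is $c>0$ such that for each $p\in K_0$ some $v\in B_0$ satisfies
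\[
|M_p(v)-\mu(v)|\ge c|p-\e|\qquad\text{and}\qquad|M_p(2v)-\mu(2v)|\ge c|p-\e|.
\]
\end{lemma}
\begin{proof}
Write $M_p=\mu e^{\xi\cdot\varphi}$. For $p\in K_0$, the vector $\xi$ stays in a compact subset of the half-space $\{\xi_5<\frac12\}$. On this half-space $p=\int\varphi\mu e^{\xi\cdot\varphi}dv$ is a smooth function of $\xi$, so $|p-\e|\le C|\xi|$. On $B_0\cup2B_0$ we also have $|M_p-\mu|\ge c|\xi\cdot\varphi|$.

It remains to bound $\max_{v\in B_0}\min\{|\xi\cdot\varphi(v)|,|\xi\cdot\varphi(2v)|\}$ from below by $c|\xi|$. This function of $\xi$ is continuous and homogeneous of degree one. It is positive for $\xi\ne0$, because a product of two nonzero polynomials cannot vanish on $B_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} P.~L. Bhatnagar, E.~P. Gross, and M.~Krook. A model for collision processes in gases. I. \emph{Phys. Rev.}, 94:511--525, 1954.

\bibitem{CKP} H.~Chen, C.~Klingenberg, and M.~Pirner. BGK model for rarefied gas in a bounded domain. arXiv:2502.03096.

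\bibitem{CK} I-K. Chen and D.~Kawagoe. Propagation of boundary-induced discontinuity in stationary radiative transfer and its application to the optical tomography. \emph{Inverse Probl. Imaging}, 13:337--351, 2019.

\bibitem{ChS} Y.-P. Choi and S.~Song. Global large-data solutions for the BGK equation with physical collision frequency in a slab. arXiv:2610.08658.

\bibitem{CS} M.~Choulli and P.~Stefanov. Inverse scattering and inverse boundary value problems for the linear Boltzmann equation. \emph{Comm. Partial Differential Equations}, 21:763--785, 1996.

\bibitem{Ch} F.~J. Chung. Inverse radiative transport with local data. arXiv:2001.11460.

\bibitem{CT} J.-M. Coron and E.~Tr\'elat. Global steady-state controllability of one-dimensional semilinear heat equations. \emph{SIAM J. Control Optim.}, 43:549--569, 2004.

\bibitem{DD} D.~Deng and R.~Duan. Spectral gap formation to kinetic equations with soft potentials in bounded domain. arXiv:2105.00901.

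\bibitem{FMS} L.~Florescu, V.~A. Markel, and J.~C. Schotland. Inversion formulas for the broken-ray Radon transform. arXiv:1007.4183.

\bibitem{G} Y.~Guo. Decay and continuity of the Boltzmann equation in bounded domains. \emph{Arch. Ration. Mech. Anal.}, 197:713--809, 2010.

\bibitem{HLO} T.~Helin, M.~Lassas, and L.~Oksanen. An inverse problem for the wave equation with one measurement and the pseudorandom noise. arXiv:1011.2527.

\bibitem{IS} V.~Isakov and J.~Sylvester. Global uniqueness for a semilinear elliptic inverse problem. \emph{Comm. Pure Appl. Math.}, 47:1403--1410, 1994.

\bibitem{JNS} D.~Johansson, J.~Nurminen, and M.~Salo. Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$. arXiv:2312.12196.

\bibitem{LUY} R.-Y. Lai, G.~Uhlmann, and Y.~Yang. Reconstruction of the collision kernel in the nonlinear Boltzmann equation. arXiv:2003.09549.

\bibitem{LZ} R.-Y. Lai and H.~Zhou. The BGK model with in-flow boundary condition: Forward and inverse problems. arXiv:2607.02831.

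\bibitem{LO} L.~Li and Z.~Ouyang. Determining the collision kernel in the Boltzmann equation near the equilibrium. arXiv:2205.06387.

\bibitem{P} B.~Perthame. Global existence to the BGK model of Boltzmann equation. \emph{J. Differential Equations}, 82:191--205, 1989.

\bibitem{PP} B.~Perthame and M.~Pulvirenti. Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model. \emph{Arch. Ration. Mech. Anal.}, 125:289--295, 1993.

\bibitem{Y} S.-B. Yun. Cauchy problem for the Boltzmann-BGK model near a global Maxwellian. \emph{J. Math. Phys.}, 51:123514, 2010.

\end{thebibliography}

\end{document}
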